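\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Central Limit Theorems for Cavity and Local Fields of the Sherrington-Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At high temperature, the cavity field of the Sherrington-Kirkpatrick model is close to a Gaussian variable under the Gibbs measure, and each local field is close to a mixture of two Gaussians. W.-K. Chen proved this with optimal moment bounds of all orders by a high-order expansion along a Gaussian interpolation. We give a short proof that needs no such expansion. We subtract a linear term from the test function, split an independent part off the replicated fields, and apply Taylor's formula to second order. The only result about the model that we quote is concentration of the overlap. Two derivatives of the test function suffice, and none are needed if the constants may depend on the external field.
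\end{abstract}

\section{Introduction and Main Results}

\subsection{The Sherrington-Kirkpatrick Model and TAP Equations}

Let $(g_{ij})_{i<j\le N}$ be independent standard Gaussian variables, and put $g_{ji}=g_{ij}$. For $\beta>0$ and $h\in\R$, the Sherrington-Kirkpatrick (SK) model \cite{SK} is the random probability measure on $\{-1,+1\}^N$ with weights proportional to
$$
\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j\le N}g_{ij}\sigma_i\sigma_j+h\sum_{i\le N}\sigma_i\Big).
$$
Independent samples $\sigma^1,\sigma^2,\ldots$ from this Gibbs measure are called replicas, and $\av{\cdot}$ is the average over them. The letter $z$ always denotes a standard Gaussian variable independent of everything else. For $\beta<1/2$, let $q\in[0,1)$ be the unique solution of
$$
q=E\tanh^2(\beta z\sqrt q+h).
$$
The overlap $R_{1,2}=N^{-1}\sum_j\sigma^1_j\sigma^2_j$ concentrates at $q$. By \cite[Theorem 1.4.1]{Tal}, for every $\beta_0<1/2$ and $k\in\mathbb N$ there is $K=K(\beta_0,k)$ such that
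\begin{equation}\label{overlap}
E\av{(R_{1,2}-q)^{2k}}\le \frac{K}{N^k}\qquad\text{for all }N\ge1,\ \beta\le\beta_0,\ h\in\R.
\end{equation}
This estimate is also the starting point of \cite{Chen}, and it is the only result about the model that we use without proof.

The local field at site $i$ is
$$
l_i=\frac1{\sqrt N}\sum_{j\ne i}g_{ij}\sigma_j .
$$
Conditioning on the other spins gives
\begin{equation}\label{callen}
\av{\sigma_i}=\av{\tanh(\beta l_i+h)},
\end{equation}
so the law of $l_i$ determines the magnetization at $i$. The Thouless-Anderson-Palmer (TAP) equations \cite{TAP} state that $\av{\sigma_i}\approx\tanh(\beta\gamma_i+h)$, where
\begin{equation}\label{gamma}
\gamma_i=\av{l_i}-\beta(1-q)\av{\sigma_i}.
\end{equation}
The cavity method studies $l_i$ first in the system with spin $i$ removed. There the coefficients $(g_{ij})_{j\ne i}$ are independent of the Gibbs measure, and $l_i$ is called a cavity field.

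\subsection{Main Results}

We write $v=1-q$, and $\phi_{y,v}$ for the Gaussian density with mean $y$ and variance $v$. A continuous function $U$ on $\R$ has \emph{moderate growth} if $U(x)e^{-ax^2}\to0$ as $|x|\to\infty$ for every $a>0$. A \emph{majorant} is an even function $M\ge0$ of moderate growth that is nondecreasing on $[0,\infty)$. Set
$$
\cC(M)=\{U\in C^2(\R):\ |U|+|U'|+|U''|\le M\}.
$$
If $U,U',U''$ have moderate growth, then $U\in\cC(M)$ for the majorant $M(x)=\max_{|y|\le|x|}(|U|+|U'|+|U''|)(y)$. Theorems \ref{cavity} and \ref{local} below therefore contain Theorems 2 and 3 of the arXiv version of \cite{Chen}, where this growth is assumed for all derivatives of $U$.

\subsubsection{Limit Law for the Cavity Field}

Take a standard Gaussian vector $(g_1,\ldots,g_N)$ independent of $(g_{ij})$. The cavity field and its Gibbs average are
$$
l=\frac1{\sqrt N}\sum_{j\le N}g_j\sigma_j,\qquad r=\av{l}.
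$$

\begin{theorem}\label{cavity}
Let $\beta_0<1/2$, $k\in\mathbb N$, and let $M$ be a majorant. There is $K=K(\beta_0,k,M)$ such that for all $U\in\cC(M)$, $N\ge1$, $\beta\le\beta_0$ and $h\in\R$,
$$
E\Big[\av{U(l)}-\int U(x)\phi_{r,1-q}(x)\,dx\Big]^{2k}\le\frac K{N^k}.
$$
\end{theorem}

Talagrand proved the corresponding bound for $l-r$ \cite[Theorem 1.7.11]{Tal} and posed the uncentered case as Research Problem 1.7.12 of the same book. Chatterjee \cite{Chat} used Stein's method to get a bound of order $N^{-1/2}$ for $k=1$ and bounded measurable $U$. Chen \cite{Chen} obtained the rate $N^{-k}$ by differentiating $2k+1$ times along a Gaussian interpolation and determining which of the resulting terms vanish. Y.~Chen and Fierro \cite{CF} recently carried the same scheme over to the Ghatak-Sherrington model. Wee and Tatikonda \cite{WT} treat general measures whose norm and overlap concentrate. We adopt their setting in Proposition \ref{main}. In the SK model their bound is of order $N^{-1/2}$ for every $k$.

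Our proof begins, like those of Talagrand and Chen, by writing the $2k$-th power as a product over replicas. Since $\av{l-r}=0$, we may first subtract a multiple of $l-r$ from each factor. If the covariance of the centered fields is within $\eps$ of $vI$, these fields are independent Gaussians plus errors of order $\sqrt\eps$. Once the independent Gaussians are integrated out, each factor is a second-order Taylor remainder, of order $\eps$. H\"older's inequality then gives $\eps^{2k}$, and $\eps$ is of order $N^{-1/2}$.

The gain from removing the constant and linear terms is familiar from moment bounds for Gaussian functionals of Hermite rank two. See Taqqu \cite[Lemma 4.5]{Taq} and Bardet and Surgailis \cite{BS}, who use the diagram formula, and Soulier \cite{Sou}. Bobkov, Chistyakov and G\"otze \cite{BCG} exploit a related second-order effect for random weighted sums. Splitting an independent part off a Gaussian vector is also a standard device. Our contribution is to combine these ideas so that they replace the expansion in \cite{Chen}.

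\subsubsection{Limit Law for the Local Fields}

For $y\in\R$, put $p(y)=\frac12(1+\tanh(\beta y+h))$, and let $\nu^y$ be the probability measure with density
\begin{equation}\label{mixture}
p(y)\phi_{y+\beta v,v}(x)+(1-p(y))\phi_{y-\beta v,v}(x)
=\frac{\cosh(\beta x+h)\,\phi_{y,v}(x)}{e^{\beta^2v/2}\cosh(\beta y+h)}.
\end{equation}
The equality follows by completing the square. From the left and right sides of \eqref{mixture}, respectively, we read off
\begin{equation}\label{means}
\begin{split}
\int x\,\nu^y(dx)&=y+\beta v\tanh(\beta y+h),\\
\int\tanh(\beta x+h)\,\nu^y(dx)&=\tanh(\beta y+h).
\end{split}
\end{equation}
The mixture $\nu_i=\nu^{\gamma_i}$ was identified in \cite{Chat} as the approximate law of $l_i$.

\begin{theorem}\label{local}
Let $\beta_0<1/2$, $k\in\mathbb N$, and let $M$ be a majorant. There is $K=K(\beta_0,k,M)$ such that for all $U\in\cC(M)$, $1\le i\le N$, $\beta\le\beta_0$ and $h\in\R$,
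$$
E\Big[\av{U(l_i)}-\int U\,d\nu_i\Big]^{2k}\le\frac K{N^k}.
$$
\end{theorem}

For $k=1$ and bounded measurable $U$, Chatterjee proved a bound of order $N^{-1/2}$ and suggested that it is not optimal. Remark \ref{rough} improves it to $N^{-1}$ for $\beta<1/2$. As in \cite{Chat,Chen}, Theorem \ref{local} implies the TAP equations, here in the form due to Talagrand \cite[Theorem 1.7.7]{Tal}.

\begin{corollary}
For $\beta_0<1/2$ and $k\in\mathbb N$ there is $K=K(\beta_0,k)$ such that for all $1\le i\le N$, $\beta\le\beta_0$ and $h\in\R$,
$$
E\big[\av{\sigma_i}-\tanh(\beta\gamma_i+h)\big]^{2k}\le\frac K{N^k}.
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{local} with $U(x)=\tanh(\beta x+h)$ and $M\equiv2$, and use \eqref{callen} and \eqref{means}.
\end{proof}

\section{Proofs}

We write $\|X\|_n=(E\av{|X|^n})^{1/n}$ and $P_tU(y)=EU(y+\sqrt t\,z)$. The constant $K$ may change from line to line and depends only on the parameters allowed in the statement being proved.

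Call $X$ \emph{sub-Gaussian} if $Ee^{X^2/L}\le L$ for a universal constant $L$. Examples are the constant $1$, any variable that is conditionally centered Gaussian with variance at most $4$, and any sum of at most four absolute values of sub-Gaussian variables. A majorant satisfies $M(x)^n\le Ke^{x^2/L}$, so
\begin{equation}\label{growth}
EM(X)^n\le K(n,M)\qquad\text{for sub-Gaussian }X.
\end{equation}

\subsection{Proof of Theorem \ref{cavity}}

The argument works for any measure on the unit ball.

\begin{proposition}\label{main}
Let $\mu$ be a random probability measure on a finite subset of the unit ball of $\R^d$. Let $s,s^1,s^2,\ldots$ be independent samples from $\mu$, with average $\av\cdot$. Let $g$ be a standard Gaussian vector in $\R^d$ independent of these, and put $l=g\cdot s$ and $r=\av l$. For $q\in[0,1]$, $v=1-q$ and an even integer $n\ge2$, set
$$
\delta=\big\||s|^2-1\big\|_{2n}+\big\|s^1\cdot s^2-q\big\|_{2n}.
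$$
Then for every majorant $M$ and every $U\in\cC(M)$,
$$
\big\|\av{U(l)}-P_vU(r)\big\|_n\le K(n,M)\,\delta.
$$
\end{proposition}

\begin{proof}
Put $u(t,y)=P_tU(y)$, $m=\av s$ and $\dot s^i=s^i-m$. Then $r=g\cdot m$. Let $X_i=g\cdot\dot s^i$, and let $E_0$ denote expectation with $\mu$ and the replicas fixed.

\medskip\noindent{\bf Step 1: Subtracting the linear term.} Define
$$
W_i=U(r+X_i)-u(v,r)-X_i\,u_y(v,r).
$$
Since $\av{X_i}=0$, we have $\av{W_i}=\av{U(l)}-P_vU(r)$. Therefore
\begin{equation}\label{replica}
E\big[\av{U(l)}-P_vU(r)\big]^n=E\Big\langle E_0\prod_{i\le n}W_i\Big\rangle .
\end{equation}

\medskip\noindent{\bf Step 2: Splitting off an independent part.} Choose a unit vector $\theta$, depending only on $\mu$, with $m=|m|\theta$. For $i,j\le n$, set $\Gamma_{ij}=\dot s^i\cdot\dot s^j$ and $a_i=\dot s^i\cdot\theta$, and let
$$
\eps=\sum_{i,j\le n}\big|\Gamma_{ij}-v1_{\{i=j\}}\big|+\sum_{i\le n}a_i^2,
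\qquad w=\max(v-\eps,0).
$$
Under $E_0$, the Gaussian vector $X=(X_i)_{i\le n}$ has covariance $\Gamma$. Given $g\cdot\theta$, which determines $r$, its covariance is $\Gamma-aa^{\mathsf T}$. The eigenvalues of this matrix are nonnegative, and they are at least $v-\eps$ by the definition of $\eps$. So $\Gamma-aa^{\mathsf T}-wI$ is a covariance matrix, and we may realize the joint law of $(X,r)$ with
$$
X_i=Y_i+\sqrt w\,z_i,
$$
where $(Y,r)$ is a centered Gaussian vector and $z_1,\ldots,z_n$ are independent standard Gaussians, independent of $(Y,r)$. Note that
\begin{equation}\label{small}
0\le v-w\le\eps,\qquad E_0Y_i^2=\Gamma_{ii}-w\le\min(2\eps,4).
\end{equation}
Given $(Y,r)$, the factors $W_i$ are independent. Integrating out the $z_i$ gives
$$
E_0\prod_{i\le n}W_i=E_0\prod_{i\le n}D_i,\qquad
D_i=u(w,r+Y_i)-u(v,r)-Y_i\,u_y(v,r).
$$

\medskip\noindent{\bf Step 3: Taylor's formula.} For $w\le t\le v$ and $|y|\le|r|+|Y_i|$,
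$$
|u_{yy}(t,y)|=|P_tU''(y)|\le B_i:=E_zM(|r|+|Y_i|+|z|).
$$
By the heat equation $u_t=\frac12u_{yy}$, replacing $w$ by $v$ in $D_i$ costs at most $\frac12(v-w)B_i$. What remains is the Taylor remainder of $u(v,\cdot)$ at $r$. Hence
$$
|D_i|\le\tfrac12(\eps+Y_i^2)B_i .
$$
By Jensen's inequality and \eqref{growth}, $E_0B_i^{2n}\le K$. By \eqref{small}, $E_0(\eps+Y_i^2)^{2n}\le K\eps^{2n}$. Thus $E_0|D_i|^n\le K\eps^n$, and H\"older's inequality gives
\begin{equation}\label{product}
\Big|E_0\prod_{i\le n}W_i\Big|\le K\eps^n .
\end{equation}

\medskip\noindent{\bf Step 4: The size of $\eps$.} We have
$$
\Gamma_{ij}-v1_{\{i=j\}}=(s^i\cdot s^j-q-v1_{\{i=j\}})-(s^i\cdot m-q)-(s^j\cdot m-q)+(|m|^2-q).
$$
The first bracket has $L^{2n}$ norm at most $\delta$. So do the others, being conditional expectations of a copy of $s^1\cdot s^2-q$. Hence $\|\Gamma_{ij}-v1_{\{i=j\}}\|_{2n}\le4\delta$. Next, the Cauchy-Schwarz inequality in $(\R^d)^{\otimes2n}$ gives
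$$
\av{a_i^{2n}}=\av{(\dot s^i)^{\otimes2n}}\cdot\theta^{\otimes2n}
\le\big|\av{(\dot s^i)^{\otimes2n}}\big|=\av{\Gamma_{12}^{2n}}^{1/2},
$$
so $\|a_i^2\|_n\le\|\Gamma_{12}\|_{2n}\le4\delta$. Altogether $\|\eps\|_n\le4(n^2+n)\delta$. Inserting \eqref{product} into \eqref{replica} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cavity}]
Take $s=\sigma/\sqrt N$ and $n=2k$ in Proposition \ref{main}. Then $|s|=1$, and $\delta=\|R_{1,2}-q\|_{4k}\le K/\sqrt N$ by \eqref{overlap}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

We reweight the cavity measure, as in \cite{Chen}. The shift from the cavity mean to $\gamma_i$ is then obtained from the reweighted estimate itself, as in \cite{CF}.

The case $N=1$ is trivial, since then $l_1=0$ and $|\gamma_1|\le1$. Let $N\ge2$. By symmetry we may take $i=N$. Let $\av\cdot_-$ be the Gibbs average for $(\sigma_1,\ldots,\sigma_{N-1})$ after all terms containing $\sigma_N$ are deleted. This is an SK model with $N-1$ spins and inverse temperature $\beta_-=\beta\sqrt{1-1/N}$. Write $q_-$ for its value of $q$, and set
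$$
l=l_N,\qquad r=\av l_-,\qquad\gamma=\gamma_N,\qquad QU(y)=\int U\,d\nu^y .
$$
We must show that $\|\av{U(l)}-QU(\gamma)\|_n\le K/\sqrt N$ for every even $n$. The left side of \eqref{mixture}, together with $|p'|\le1/4$, gives for $U\in\cC(M)$
\begin{equation}\label{Qbound}
|QU(y)|,\ |(QU)'(y)|\le2E_zM(|y|+1+|z|).
\end{equation}

\medskip\noindent{\bf Step 1: The cavity system.} The function $\Psi(t)=P_t(\tanh^2)(h)$ is $1$-Lipschitz, because $|(\tanh^2)''|\le2$. Since $q=\Psi(\beta^2q)$ and $q_-=\Psi(\beta_-^2q_-)$, we get $|q-q_-|\le\beta^2|q-q_-|+\beta^2/N$, and so $|q-q_-|\le1/N$.

Apply Proposition \ref{main} to $s=(\sigma_1,\ldots,\sigma_{N-1})/\sqrt N$ under $\av\cdot_-$, with $g=(g_{Nj})_{j<N}$ and the original $q$. Here $|s|^2=1-1/N$, so \eqref{overlap} for the cavity system gives $\delta\le K/\sqrt N$. Thus $\Delta(U):=\av{U(l)}_--P_vU(r)$ satisfies
\begin{equation}\label{Delta}
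\|\Delta(U)\|_n\le K/\sqrt N
\end{equation}
for every even $n$, every majorant $M$ and every $U\in\cC(M)$.

\medskip\noindent{\bf Step 2: Restoring the last spin.} Let $c(x)=\cosh(\beta x+h)/\cosh h$. This function is convex, and for every $h$,
$$
e^{-|x|}\le c(x)\le e^{|x|},\qquad |c'|,\,|c''|\le c.
$$
So $c\in\cC(3e^{|x|})$ and $Uc\in\cC(3e^{|x|}M)$. Summing over $\sigma_N$, and using the right side of \eqref{mixture}, we have
\begin{equation}\label{tilt}
\av{U(l)}=\frac{\av{U(l)c(l)}_-}{\av{c(l)}_-},\qquad QU=\frac{P_v(Uc)}{P_vc}.
\end{equation}
Consequently
$$
\av{U(l)}-QU(r)=\frac{\Delta(Uc)-QU(r)\,\Delta(c)}{\av{c(l)}_-}.
$$
By Jensen's inequality, $\av{c(l)}_-\ge c(r)\ge e^{-|r|}$. Since $r$ is sub-Gaussian, \eqref{growth} and \eqref{Qbound} bound all moments of $e^{|r|}$ and $QU(r)$. H\"older's inequality and \eqref{Delta} now give
\begin{equation}\label{atr}
\big\|\av{U(l)}-QU(r)\big\|_n\le K/\sqrt N .
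\end{equation}

\medskip\noindent{\bf Step 3: Replacing $r$ by $\gamma$.} Let $V(x)=x-\beta v\tanh(\beta x+h)$, which lies in $\cC(|x|+2)$. By \eqref{callen} and \eqref{gamma}, $\av{V(l)}=\gamma$. By \eqref{means}, $QV(y)=y$. So \eqref{atr}, applied to $V$, reads
\begin{equation}\label{onsager}
\|\gamma-r\|_n\le K/\sqrt N\qquad\text{for every even }n.
\end{equation}
Moreover, $\gamma$ is sub-Gaussian. Indeed, $\gamma^2\le2\av{l^2}+2$, so Jensen's inequality and \eqref{tilt} yield
$$
Ee^{\gamma^2/32}\le2E\big\langle e^{l^2/16}\big\rangle
\le2E\Big[e^{|r|}\big\langle e^{l^2/16+|l|}\big\rangle_-\Big].
$$
The right side is bounded by a universal constant, by the Cauchy-Schwarz inequality: given the cavity system and its configuration, $l$ and $r$ are centered Gaussians of variance at most $1$.

Finally, \eqref{Qbound} gives
$$
|QU(\gamma)-QU(r)|\le2|\gamma-r|\,E_zM(|\gamma|+|r|+1+|z|).
$$
By Cauchy-Schwarz, \eqref{onsager} and \eqref{growth}, the right side has $L^n$ norm at most $K/\sqrt N$. Together with \eqref{atr}, this proves Theorem \ref{local}.\qed

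\begin{remark}\label{rough}
Both theorems hold for every Borel function $U$ with $|U|\le M$, provided $K$ may also depend on a positive lower bound for $v$. Since $v\ge E\cosh^{-2}(|z|+|h|)$, an upper bound for $|h|$ suffices.

To see this, note that $u=P_tU$ still solves the heat equation for $t>0$, and
$$
u_y=t^{-1/2}E\big[zU(y+\sqrt t\,z)\big],\qquad
u_{yy}=t^{-1}E\big[(z^2-1)U(y+\sqrt t\,z)\big].
$$
In Proposition \ref{main}, only the proof of \eqref{product} used derivatives of $U$. If $\eps\le v/2$, then $w\ge v/2$, and that proof goes through with
$$
B_i=4v^{-1}\big(E_zM(|r|+|Y_i|+|z|)^2\big)^{1/2}.
$$
If $\eps>v/2$, the formula for $u_y$ and \eqref{growth} give $E_0|W_i|^n\le K\le K(2\eps/v)^n$, and \eqref{product} follows from H\"older's inequality. In the proof of Theorem \ref{local}, derivatives of $U$ entered only through Proposition \ref{main} and the bound \eqref{Qbound}. By the formula for $u_y$, that bound remains true with right side $2v^{-1/2}(E_zM(|y|+1+|z|)^2)^{1/2}$, which serves equally well.
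\end{remark}

\end{document}
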